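# Torus actions, nuclear dimension, and the classification of simple Nica–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact abelian Lie group act on a simple separable unital C\*-algebra $B$. We prove that if the fixed point algebra has finite nuclear dimension, then $B$ has nuclear dimension at most one. No freeness, outerness, Rokhlin or tracial hypothesis is imposed. Consequently, every simple Nica–Pimsner algebra of a finite rank product system over $\mathbb Z_+^N$, with coefficients of finite nuclear dimension, is classified by K-theory and traces as soon as it satisfies the UCT. The theorem also applies to simple crossed products by $\mathbb Z^N$ and to all simple twisted higher-rank graph algebras.

## 1. Introduction

Kakariadis [Kak] computes the equilibrium states of the Nica–Pimsner algebras of finite rank product systems over $\mathbb Z_+^N$. He names rigidity and classification as the uses of such computations. K-theory and traces are a complete invariant for simple separable unital infinite-dimensional C\*-algebras that satisfy the UCT and have finite nuclear dimension (see [CGSTW]). The problem is therefore to establish finite nuclear dimension. We derive it from the gauge action and its fixed point algebra alone.

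**Theorem A.** *Let $\alpha$ be a continuous action of a compact abelian Lie group on a simple separable C\*-algebra $B$. Suppose that $B^\alpha$ has finite nuclear dimension and contains a nonzero projection (as it does when $B$ is unital). Then $\dim_{\rm nuc}B\le1$. If $B$ is not elementary, it is $\mathcal Z$-stable.*

**Corollary B.** *Let $X$ be a unital product system of finite rank over $\mathbb Z_+^N$ whose coefficient algebra is separable and has finite nuclear dimension. Let $Q$ be any infinite-dimensional simple quotient of $\mathcal{NT}(X)$, for example $\mathcal{NO}(X)$ when it is simple and infinite-dimensional.*

1. *$Q$ is $\mathcal Z$-stable and $\dim_{\rm nuc}Q\le1$.*
2. *$Q$ has stable rank one if it has a tracial state, and is purely infinite otherwise.*
3. *If the entropy $h_X$ of [Kak] is positive, then $Q$ is purely infinite.*

**Corollary C.** *Let a finitely generated abelian group act on a separable unital C\*-algebra of finite nuclear dimension. Every simple quotient of the crossed product has nuclear dimension at most one.*

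**Corollary D.** *Every simple twisted C\*-algebra $C^*(\Lambda,c)$ of a finitely aligned $k$-graph has nuclear dimension at most one. It is either purely infinite or of stable rank one, and its unital corners are classified by K-theory and traces.*

### Previous results

Earlier results require a commutative coefficient algebra, a simple coefficient algebra, or a Rokhlin condition.

* **Commutative coefficients.** For actions on finite-dimensional spaces, finite nuclear dimension is due to Toms–Winter [TW] for minimal homeomorphisms, Szabó [Sz] for free $\mathbb Z^N$-actions, and Hirshberg–Wu [HW] for all homeomorphisms. Glasner–Liu [GL] treat free minimal actions of amenable groups. Homeomorphisms twisted by vector bundles are treated in [A+].
* **Simple coefficients.** After results with restrictions on traces, such as [GGNV], the preprints [OAI, Ga] prove equivariant $\mathcal Z$-stability for actions of amenable groups on simple separable unital nuclear $\mathcal Z$-stable algebras.
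* **General coefficients.** Finite nuclear dimension passes to crossed products [HWZ] and to Cuntz–Pimsner algebras [BTZ] under the assumption of finite Rokhlin dimension.
* **Graphs and groupoids.** Pask–Sierakowski–Sims [PSS] proved the stably finite/purely infinite dichotomy for simple $k$-graph algebras that are unital or have almost unperforated type semigroup. Algebras of $1$-graphs have nuclear dimension at most two [EFS]. The preprints [AB, GHK, ET] concern comparison and the almost finite/purely infinite dichotomy for groupoids. I claim no priority for the cases of Corollary D that follow from them.

What is new in Theorem A is that $B^\alpha$ may be noncommutative and non-simple, with no assumption on the dynamics or the traces and no Cartan subalgebra. To my knowledge, Corollary C is new even for one automorphism of an AF algebra, and Corollary B is new even for $N=1$. The dimension hypothesis cannot be omitted [GK].

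### Method

Section 3 proves a noncommutative small boundary property. Section 4 deduces that tracially small elements of $B^\alpha$ are Cuntz small in $B$. Section 5 constructs central projections inside an ultrapower of $B^\alpha$. Section 6 constructs, one trace at a time, approximately central matrix units whose errors are dominated by elements of $B^\alpha$. Section 7 glues them.

Several ideas are borrowed. General position for small boundaries comes from [Li], and the use of growth for comparison from [DZ, Na]. Cuntz-null sequences come from [FLL], and gluing by uniform property $\Gamma$ from [CETWW]. Probabilistic constructions of property $\Gamma$ appear in [OAI, Ga], which use Gaussian variables where we use bounded martingales. Section 6 is a graded version of arguments of Connes [Co] and Popa [Po]. The proof of Theorem A uses none of the 2026 preprints.

## 2. Preliminaries

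Until Section 7.2, $B$ is simple, separable and unital, and $A=B^\alpha$ is infinite-dimensional with nuclear dimension $d<\infty$. Then $B$ is nuclear [BO, Theorem 4.5.2].

Let $G$ be the dual group, with the word length given by $N$ generators. Its ball of radius $R$ has at most $(2R+1)^N$ elements. Elements of the spectral subspace $B_g$ are called *homogeneous of degree $g$*. Let $E:B\to A$ be the canonical expectation. Let $T$ be the compact convex set of $\alpha$-invariant tracial states of $B$; it may be empty.

The symbol $\precsim$ denotes Cuntz subequivalence over $B$, and $d_\sigma(a)=\lim_n\sigma(a^{1/n})$. We use the following known facts.

**(F1)** If $x\le y$ are self-adjoint, then $x_+\precsim y_+$. Hence $(\sum a_i-\sum\eta_i)_+\precsim\bigoplus(a_i-\eta_i)_+$. Also $(x^*x-\eta)_+\sim(xx^*-\eta)_+$. By simplicity and Glimm's lemma, given nonzero $b_1,\dots,b_m\in B_+$ and $k\in\mathbb N$, there is a nonzero $b\in B_+$ with $b^{\oplus k}\precsim b_i$ for all $i$.

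**(F2)** [WZ] Nuclear dimension does not increase under hereditary subalgebras, quotients, finite direct sums, stabilization or inductive limits. For a separable homogeneous algebra it is the covering dimension of the spectrum.

**(F3)** [Ro] Let $b\in A_+$, $c\in M_r(\overline{bAb})_+$ and $m\in\mathbb N$. If $d_\sigma(c)\le m$ for every tracial state $\sigma$ of $\overline{bAb}$, then $c\precsim b^{\oplus(m+1)(d+1)}$. This is $d$-comparison, in the form recalled in [RT, §2.3].

**(F4)** [RT, Proposition 3.2] Suppose that $\dim_{\rm nuc}D\le d$ and every nonzero representation of $D$ has dimension at least $n$. For strictly positive $c\in D$ and $\eta>0$, there are c.p.c. order zero maps $\phi_1,\dots,\phi_{2d+2}:M_n\to D$ with $(c-\eta)_+$ Cuntz below $\sum\phi_j(1)$ in $D$.

**(F5)** [CP, §2] Let $D$ be unital, $a\in D_+$ and $\varepsilon,\eta>0$. If $\sigma(a)<\varepsilon$ for all tracial states $\sigma$ of $D$, there are finitely many $x_i\in D$ with
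$$a\le\sum x_i^*x_i+\eta,\qquad \Big\|\sum x_ix_i^*\Big\|<\varepsilon.$$
If $D=B$ and $a\in A$, it suffices to test $\sigma\in T$, and the $x_i$ can be taken homogeneous. To see this, approximate the $x_i$ by finite sums of homogeneous elements and apply $E$.

The same approximation argument, together with simplicity, gives:

**(F6)** For $0\ne b\in A_+$ there are finitely many homogeneous $t_j\in bB$ with $\sum t_j^*t_j=1$.

We use *Dini's argument* in this form: if a decreasing net of continuous functions on a compact space has limit everywhere less than $t$, then one of the functions is everywhere less than $t$.

The next lemma replaces freeness assumptions.

**Lemma 2.1.** *Let $D$ be a unital C\*-algebra with a continuous action of $\widehat G$, and let $\varphi$ be a pure state of the fixed point algebra $D_0$. Let $w_1,w_2,\dots$ be homogeneous, with $w_i^*w_j=0$ for $i\ne j$ and $\varphi(w_i^*w_i)=1$. Fix a finite $S\subset D$, $n\in\mathbb N$ and $\varepsilon>0$. After passing to a subsequence, there is a positive $a\in D_0$ of norm one such that*
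$$\|a(w_i^*w_i-1)a\|<\varepsilon,\qquad \|a(w_i^*sw_j-\delta_{ij}w_1^*sw_1)a\|<\varepsilon\qquad(i,j\le n,\ s\in S).$$
*If $D_0$ is a von Neumann algebra, $a$ can be taken to be a projection.*

*Proof.* The first inequality bounds $\|w_ia\|$, so we may assume that $S=S^*$ consists of homogeneous elements.

By excision [AAP], there is a decreasing net of positive contractions $a_\lambda\in D_0$ with $\varphi(a_\lambda)=1$ and $\|a_\lambda(c-\varphi(c))a_\lambda\|\to0$ for $c\in D_0$. Its limit $q\in D_0^{**}\subset D^{**}$ is the support of $\varphi$, and $qD_0^{**}q=\mathbb Cq$. For $u,v\in qD_gq$ we have $u^*v,uu^*\in\mathbb Cq$. Hence $\dim qD_gq\le1$.

If $x$ is homogeneous, then for each $\mu$,
$$\limsup_\lambda\|a_\lambda xa_\lambda\|^2\le\lim_\lambda\|a_\lambda x^*a_\mu xa_\lambda\|=\varphi(x^*a_\mu x).$$
Taking the limit in $\mu$ gives
$$\limsup_\lambda\|a_\lambda xa_\lambda\|\le\|qxq\|.\tag{1}$$

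The $w_iq$ are partial isometries with source $q$ and orthogonal ranges. For $s\in S$, the elements $qw_i^*sw_iq$ form a bounded sequence in $qD_{\deg s}q$. Pass to a subsequence along which all these sequences converge. For fixed $j$ we have $\sum_i\|qw_i^*sw_jq\|^2\le\|s\|^2$. A further subsequence therefore makes all the off-diagonal terms small. Now apply (1).

For the last assertion, start with $\varepsilon/4$ and replace $a$ by $1_{(1/2,1]}(a)$. ∎

**Lemma 2.2.** *For every nonzero $b\in B_+$ there is a nonzero $a\in A_+$ with $a\precsim b$.*

*Proof.* Since $A$ is infinite-dimensional, it contains orthogonal nonzero positive elements $c_1,c_2,\dots$. Fix a pure state $\varphi$ of $A$. By (F6) there are homogeneous $w_i\in c_iB$ with $\varphi(w_i^*w_i)=1$.

Write $1=\sum_{i\le n}s_i^*bs_i$, and apply Lemma 2.1 to $\{s_i^*bs_j\}$. For $y=\sum s_iw_ia$ we obtain $y^*by\approx aw_1^*w_1a\approx a^2$. For small enough $\varepsilon$ this gives $0\ne(a^2-\frac12)_+\precsim b$. ∎

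**Lemma 2.3.** *Let $b\in A_+$, and let $y_j\in\overline{bB}$ be finitely many homogeneous elements with at most $m$ distinct degrees. If $\|\sum y_jy_j^*\|\le\eta/m$, then $(\sum y_j^*y_j-\eta)_+\precsim b^{\oplus(2d+2)}$.*

*Proof.* Let $Y_g$ be the column formed by the $y_j$ of degree $g$. By (F1), the element in question is Cuntz below
$$c=\bigoplus_g(Y_gY_g^*-\eta/m)_+.$$
This is a matrix over $\overline{bAb}$. For each tracial state $\sigma$ of that algebra, $d_\sigma(c)\le\frac m\eta\sigma(\sum y_jy_j^*)\le1$. Apply (F3). ∎

## 3. Small boundaries

**Theorem 3.1.** *For every $a$ in a dense subset of $A_{\rm sa}$ and every nonzero $b\in B_+$, there is $\delta>0$ with $(\delta-a^2)_+\precsim b$.*

Write $q_a=1_{\{0\}}(a)\in A^{**}$. Let $I_k$ be the intersection of the kernels of the irreducible representations of $A$ of dimension at most $k$, with $I_0=A$. Let $z_k\in A^{**}$ be the support of $I_k$.

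The algebra $I_{k-1}/I_k$ is $k$-homogeneous. Its spectrum $X_k$ is locally closed in $\widehat A$, and is a locally compact metrizable space of dimension at most $d$. "Generic" means "belonging to a dense $G_\delta$ subset of $A_{\rm sa}$".

**Lemma 3.2.** *There is $C=C(d)$ such that, for generic $a$, we have $\sigma(q_a)<C/K$ for every $K\ge1$ and every tracial state $\sigma$ of $A$ with $\sigma(z_K)=1$.*

*Proof.* Put $n=8(d+1)$, $\kappa=1/(2n(d+1))$ and $C=3/\kappa$. Fix $K$ and a member $u$ of a countable approximate unit of $I_K$. Let $\Sigma$ be the compact set of tracial states with $\sigma(u)\ge1-1/K$.

The function $(a,\sigma)\mapsto\sigma(q_a)$ is upper semicontinuous. Hence
$$\{a:\sigma(q_a)<C/K\text{ for all }\sigma\in\Sigma\}$$
is open. By Baire's theorem, it suffices to prove that this set is dense.

Fix $a$ and $\varepsilon>0$. Put $W=(-\varepsilon,\varepsilon)$ and $W'=(-\varepsilon/2,\varepsilon/2)$. Write $\mu_a$ for the spectral measure of $a$ under $\sigma$. We claim that there is $a'\in A_{\rm sa}$ with $\|a'-a\|\le2\varepsilon$ and
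$$\mu_{a'}(W')\le(1-\kappa/2)\mu_a(W)+1/K\qquad(\sigma\in\Sigma).\tag{2}$$
Apply (2) $t$ times, halving $\varepsilon$ each time. This gives an element within $4\varepsilon$ of $a$ whose kernel has trace at most $(1-\kappa/2)^t+2/(\kappa K)$. So (2) proves density.

*Construction of $a'$.* Let $D\subset A$ be the hereditary subalgebra generated by $(\varepsilon-|a|)_+$. Let $D'$ be the intersection of the kernels of its irreducible representations of dimension at most $n$.

The unit $z'$ of the summand $(D/D')^{**}$ of $D^{**}$ is a sum of $n$ abelian projections of $A^{**}$. The algebra $z_KA^{**}$ has no summand of type $\mathrm I_j$ with $j\le K$. Thus $\sigma(z'z_K)\le n/K$, and $\sigma(z')\le(n+1)/K$ on $\Sigma$.

Choose a positive contraction $e\in D$ with $e\ge1_{W'}(a)$. Apply Dini's argument to $\sigma(e(1-v))$, with $v$ running through an increasing approximate unit of $D'$. We obtain a positive contraction $v\in D'$ with
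$$\sigma(v)\ge\mu_a(W')-(n+2)/K\qquad(\sigma\in\Sigma).$$

By (F4), there are c.p.c. order zero maps $\phi_1,\dots,\phi_{2d+2}:M_n\to D'$ and $\delta>0$ such that $(v-1/K)_+$ is Cuntz below $\bigoplus_j(\phi_j(1)-\delta)_+$ over $D'$. Put
$$x=\min\Big(1,\ \delta^{-1}\sum_j\phi_j(e_{11})\Big),\qquad a'=a+2\varepsilon x.$$
We have $d_\sigma(\phi_j(e_{11}))\le\mu_a(W)/n$ and $d_\sigma((\phi_j(e_{11})-\delta)_+)\le\sigma(1_{\{1\}}(x))$. Therefore
$$d_\sigma(x)\le\tfrac14\mu_a(W),\qquad \sigma(1_{\{1\}}(x))\ge\kappa(\sigma(v)-1/K)\ge\kappa\mu_a(W')-1/K.$$

*Verification of (2).* Let $P=1_W(a)$ and $P'=1_{W'}(a')$. Since $x=PxP$, we have $P'\le P$.

On $\ker x$ the operators $a$ and $a'$ agree. Hence $P'\wedge q_x\wedge(1-1_{W'}(a))=0$, which gives
$$\sigma(P')\le\tfrac14\mu_a(W)+\mu_a(W').$$
A unit vector $\xi$ with $x\xi=\xi$ satisfies $\langle a'\xi,\xi\rangle\ge\varepsilon$. Hence $P'\wedge1_{\{1\}}(x)=0$. Both projections lie under $P$, so
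$$\sigma(P')\le\mu_a(W)-\kappa\mu_a(W')+1/K.$$
The first bound gives (2) when $\mu_a(W')\le\frac12\mu_a(W)$, and the second gives it otherwise. ∎

Representations of small dimension require the dynamics. The bimodule $B_g$ induces a Rieffel homeomorphism $\theta_g$ between two open subsets of $\widehat A$. Call $Z\subset X_k$ *thin* if, for each $\rho\in\widehat A$, at most $d$ points $\pi\in Z$ satisfy $\theta_g(\pi)=\rho$ for some $g$.

**Lemma 3.3.** *For generic $a$, the set $\{\pi\in X_k:\pi(a)\text{ is not invertible}\}$ is thin for every $k$.*

*Proof.* Fix $g_0,\dots,g_d\in G$, and disjoint sets $L_0,\dots,L_d$ from a countable base of compact neighbourhoods in $X_k$. Put $\iota_j=\theta_{g_j}^{-1}\theta_{g_0}$. The set of $\pi\in L_0$ for which every $\iota_j(\pi)$ is defined and lies in $L_j$ is locally closed. It is therefore a countable union of compact sets $S$.

For such an $S$, consider the following condition on $a$: for each $\pi\in S$, at least one $\iota_j(\pi)(a)$ is invertible. These countably many conditions together imply the conclusion. Each is open, because the ordered eigenvalues $\lambda_1(\pi),\dots,\lambda_k(\pi)$ of $\pi(a)$ are continuous in $(\pi,a)$.

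To prove density, recall that nowhere vanishing maps are open and dense in $C(S,\mathbb R^{d+1})$, since $\dim S\le d$. So there is an arbitrarily small $(F_j)\in C(S,\mathbb R^{d+1})$ for which all of the finitely many maps $(\lambda_{i_j}\circ\iota_j+F_j)_{j=0}^d$ vanish nowhere.

The $\iota_j$ embed $S$ with disjoint images. Hence there is a small real $f\in C_c(X_k)$ with $f\circ\iota_j=F_j$. Add to $a$ a small self-adjoint lift of the central element $f\in I_{k-1}/I_k$. ∎

**Lemma 3.4.** *Let $Z\subset X_k$ be compact and thin, and let $0\ne b\in B_+$. There is $e\in A_+$ with $e\precsim b$ and $\pi(e)$ invertible for all $\pi\in Z$.*

*Proof.* By (F1) and Lemma 2.2, it suffices to take $b\in A_+$ and obtain $e\precsim b^{\oplus m}$ with $m$ depending only on $k$ and $d$.

By (F6), the open sets
$$U_g=\{\pi:\pi(y^*y)\ne0\text{ for some }y\in bB_g\}$$
cover $Z$. Write $Z$ as a finite union of compact sets $Z_i\subset U_{g_i}$, with each point in at most $d+1$ of them. Restriction to $Z_i$ maps $A$ onto a unital $k$-homogeneous algebra $A_i$. Let $p_i\in A^{**}$ be the corresponding central projection.

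By compactness there is a column $Y_i$ over $bB_{g_i}$ with $Y_i^*Y_i$ invertible in $A_i$. After multiplying $Y_i$ on the right by an element of $A$, we may assume $Y_i^*Y_i=1$ in $A_i$. Put $D=\overline{bAb}$. Then $Q_i=Y_ip_iY_i^*$ is a matrix projection over $D^{**}$, and its corner is isomorphic to $A_i^{**}$.

We claim that every tracial state $\sigma$ of $D$ satisfies
$$\sum_i\sigma(Q_i)\le kd(d+1).\tag{3}$$
The left side is affine and upper semicontinuous on the positive traces of norm at most one. By Bauer's maximum principle, it suffices to treat factorial $\sigma$.

If some $\sigma(Q_i)\ne0$, the associated finite factor is of type I. So $\sigma$ is the normalized trace of a finite-dimensional irreducible representation of $D$, which corresponds to a point $\rho\in\widehat A$. By the definition of induced representations, $\rho(Q_i)$ has rank $k$ if $\rho\in\theta_{g_i}(Z_i)$, and is zero otherwise. By thinness the first case occurs for at most $d(d+1)$ indices. This proves (3).

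Apply Dini's argument to approximate units of the kernels of $A\to A_i$. We obtain positive contractions $c_i\in A$, equal to $1$ in $A_i$, with $\sum_i\sigma(Y_ic_iY_i^*)<kd(d+1)+1$ for all $\sigma$. Put
$$e=\sum_i(c_i^{1/2}Y_i^*Y_ic_i^{1/2}-\tfrac12)_+\ \precsim\ \bigoplus_i(Y_ic_iY_i^*-\tfrac12)_+.$$
Then $\pi(e)\ge\frac12$ on $Z$. The right side has $d_\sigma\le2kd(d+1)+2$, so (F3) finishes the proof. ∎

*Proof of Theorem 3.1.* Let $a$ satisfy Lemmas 3.2 and 3.3. Choose $0\ne b'\in A_+$ with $b'^{\oplus(2d+3)}\precsim b$. Take $t_1,\dots,t_m\in b'B$ from (F6), and choose $K$ with $C/K<1/(4m^2)$. Choose $b''\ne0$ with $b''^{\oplus K}\precsim b'$.

We construct $e_k\in A_+$ such that $e_k\precsim b''^{\oplus k}$ and $a^2+e_k$ is invertible modulo $I_k$. Start with $e_0=0$. Given $e_{k-1}$, we have $(\eta-a^2-e_{k-1})_+\in I_{k-1}$ for some $\eta>0$. Hence the subset of $X_k$ on which $a^2+e_{k-1}$ is not invertible is compact. It is thin by Lemma 3.3. Add the element that Lemma 3.4 provides for this set and $b''$.

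Put $c=a^2+e_K$. Then $q_c\le z_Kq_a$, so Lemma 3.2 gives $\sigma(q_c)<1/(4m^2)$ for *every* tracial state $\sigma$ of $A$. By Dini's argument, the same bound holds for $h=(1-c/(2\delta))_+$ when $\delta$ is small.

By (F5), there are $x_i\in A$ with $h\le\sum x_i^*x_i+\frac14$ and $\|\sum x_ix_i^*\|<1/(4m^2)$. Lemma 2.3, applied to the $t_jx_i$ with $\eta=\frac14$, gives
$$(\delta-c)_+\sim(h-\tfrac12)_+\precsim b'^{\oplus(2d+2)}.$$
Since $\delta-a^2\le(\delta-c)_++e_K$, we conclude that $(\delta-a^2)_+\precsim b$. ∎

## 4. Comparison

Fix a free ultrafilter $\omega$. Let $J\subset\ell^\infty(B)$ consist of the sequences $(x_n)$ such that, for all $\eta>0$ and all nonzero $b\in B_+$,
$$(x_n^*x_n-\eta)_+\precsim b\quad\text{for $\omega$-almost all }n.$$
By (F1), $J$ is a closed two-sided ideal. Put $\mathcal B=\ell^\infty(B)/J$. Let $\mathcal B_g$ be the image of $\ell^\infty(B_g)$, and call its elements homogeneous. Put $\mathcal A=\mathcal B_0$.

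By separability and (F1), there are nonzero $b_n\in B_+$ such that, for each nonzero $b\in B_+$, we have $b_n\precsim b$ for all large $n$. Fix such a sequence.

**Lemma 4.1.** *For each self-adjoint $a\in\mathcal A$ there is a projection $p\in\mathcal A$, commuting with $a$, such that $ap\ge0\ge a(1-p)$. In particular $\mathcal A$ has real rank zero.*

*Proof.* By Theorem 3.1, we can represent $a$ by self-adjoint $a_n$ with $(\delta_n-a_n^2)_+\precsim b_n$ for some $\delta_n>0$. The sequence $a_n/\max(|a_n|,\sqrt{\delta_n})$ defines a self-adjoint unitary $s\in\mathcal A$ with $sa=as\ge0$. Take $p=(1+s)/2$. The elements $a+\varepsilon s$ are invertible, which gives real rank zero. ∎

We use the following consequence twice.

**(∗)** *Let $b\in A_+$ have norm one, and put $f(t)=\min(1,4t)$. There are a projection $q\in\mathcal A$ and homogeneous $t_1,\dots,t_m\in B$ with $f(b)q=q$, $qt_j=t_j$ and $\sum t_j^*t_j=1$.*

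To see this, apply Lemma 4.1 to $b-\frac14$ and (F6) to $(b-\frac12)_+$.

**Theorem 4.2.** *For each nonzero $b\in B_+$ there is $\gamma>0$ such that every $a\in A_+$ with $d_\tau(a)<\gamma$ for all $\tau\in T$ satisfies $a\precsim b$.*

*Proof.* For projections $p,q\in\mathcal A$, write $p\prec_{R,\varepsilon}q$ if there are finitely many homogeneous $y_j\in q\mathcal Bp$, with degrees of length at most $R$, such that
$$\sum y_j^*y_j\ge p,\qquad\sum y_jy_j^*\le\varepsilon q.$$
Multiplying witnesses shows that these relations compose: the radii add and the constants multiply.

Choose a norm-one $b'\in A_+$ with $b'^{\oplus(2d+4)}\precsim b$. Take $q,t_1,\dots,t_m$ from (∗) for $b'$. Choose $\varepsilon>0$ with $2\varepsilon\,3^N<1$, and put $\gamma=\varepsilon/(8m)$.

It suffices to prove $(a-\frac34)_+\precsim b$ for contractions $a$ satisfying the hypothesis. The general case follows by applying this to $\min(1,na)$ for all $n$.

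Lemma 4.1 gives a projection $p$ with $pap\ge p/4$ and $a\le p+\frac14$. By (F5), there are homogeneous $x_i\in B$ with $a\le\sum x_i^*x_i+\frac18$ and $\|\sum x_ix_i^*\|<\gamma$. The elements $\sqrt8\,t_jx_ip$ show that $p\prec_{R,\varepsilon}q$ for some $R$.

We have no control over $R$, so Lemma 2.3 does not yet apply. We now make the constant decrease faster than the number of degrees increases.

*Claim.* Put $R_l=3^lR$ and $\varepsilon_l=(2\varepsilon)^l\varepsilon$. For each $l\ge0$ there are projections $p_l\le p$ and $q_l\le q$ in $\mathcal A$, and finitely many homogeneous partial isometries $v_i$ with degrees of length at most $R_l$, such that
$$\sum v_i^*v_i=p-p_l,\qquad\sum v_iv_i^*=q-q_l,\qquad p_l\prec_{R_l,\varepsilon_l}q.$$

For $l=0$ take $p_0=p$ and $q_0=q$. Suppose that $y_1,\dots,y_r$ witness the last relation for $l$. Start from $p'=p_l$ and $q'=q_l$, and carry out the following step for $j=1,\dots,r$.

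Put $x=q'y_jp'$, and let $e$ be the projection that Lemma 4.1 gives for $x^*x-1/(2r)$. Then $e\le p'$, and $v=xe(ex^*xe)^{-1/2}$ is a homogeneous partial isometry with source $e$ and range under $q'$. Add $v$ to the family. Replace $p'$ by $p'-e$ and $q'$ by $q'-vv^*$. Now $\|q'y_jp'\|^2\le1/(2r)$, and this bound persists as $p'$ and $q'$ decrease.

Let $p_{l+1}$ and $q_{l+1}$ be the final projections. Then
$$p_{l+1}\ \prec_{R_l,2\varepsilon_l}\ q-q_{l+1}\ \prec_{R_l,1}\ p\ \prec_{R,\varepsilon}\ q.$$
The first relation is witnessed by the $\sqrt2\,(q-q_{l+1})y_jp_{l+1}$, and the second by the $v_i^*$. Composing them proves the claim.

Since $2\varepsilon\,3^N<1$, we can choose $l$ with $\varepsilon_l(2R_l+1)^N\le\frac14$. Let $y_j$ be witnesses for $p_l$, and put $v=\sum v_i$. Then
$$a\le\tfrac14+v^*v+\sum y_j^*y_j.$$

Since $f(b')q=q$, we can lift $v$ to a sequence $(v^{(n)})$ in $\overline{b'B}$, and each $y_j$ to a sequence $(y_j^{(n)})$ in $\overline{b'B}$ of the same degree. Multiplying on the left by a function of $\sum_jy_j^{(n)}y_j^{(n)*}$, we can arrange that this sum has norm at most $\varepsilon_l$.

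The displayed inequality holds for the lifts after adding some $(k_n)\in J_+$ to its right side. For suitable $n$, (F1) and Lemma 2.3 give
$$(a-\tfrac34)_+\precsim v^{(n)*}v^{(n)}\oplus\Big(\sum_j y_j^{(n)*}y_j^{(n)}-\tfrac14\Big)_+\oplus(k_n-\tfrac14)_+\precsim b'^{\oplus(2d+4)}\precsim b.\qquad∎$$

If $T=\emptyset$, Theorem 4.2 gives $1\precsim b$ for every nonzero $b\in B_+$. Then $B$ is purely infinite, and so it is $\mathcal Z$-stable by Kirchberg's $\mathcal O_\infty$-absorption theorem. **Until Section 7.2, assume that $T\ne\emptyset$.**

Let $T_\omega$ be the set of traces $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ with $\tau_n\in T$. By (F1) they vanish on $J$, so they are traces on $\mathcal B$. Together with Theorem 4.2, this shows that
$$J\cap\ell^\infty(A)=\Big\{(x_n):\lim_\omega\sup_{\tau\in T}\tau(x_n^*x_n)=0\Big\}.$$

Thus $\mathcal A$ is the uniform tracial ultrapower of $A$ with respect to $T$. Kirchberg's $\varepsilon$-test [KR, Lemma 3.1] applies to it. That is, countably many uniform trace conditions on contractions in $\mathcal A$ can be satisfied exactly if every finite subfamily can be satisfied approximately.

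Moreover, a homogeneous element of $\mathcal B$ is zero if its $2$-norm vanishes for all $\tau\in T_\omega$. So commutation of an element of $\mathcal A$ with $B$ can be tested in $2$-norm.

## 5. Central projections in the fixed point algebra

In this section $\tau$ is an arbitrary element of $T_\omega$, and $\|\cdot\|_1$ and $\|\cdot\|_2$ are its seminorms. All choices are independent of $\tau$.

**Theorem 5.1.** *For each $m$ there are $2^m$ projections $r_i\in\mathcal A\cap B'$ with sum $1$ such that $\tau(r_ib)=2^{-m}\tau(b)$ for all $b\in B$ and $\tau\in T_\omega$.*

**Lemma 5.2.** *Let $p\in\mathcal A$ be a projection and let $S\subset\mathcal B$ be separable. There is a projection $p'\le p$ in $\mathcal A$ with $\tau(p'x)=\frac12\tau(px)$ for all $x\in S$ and $\tau\in T_\omega$.*

*Proof.* Apply real rank zero successively in corners. This partitions $p$ into finitely many projections on which any given finite subset of $\mathcal A$ compresses almost to scalars.

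Since the traces in $T$ factor through $E$, we may assume that $S\subset\mathcal A$. By such a partition and the $\varepsilon$-test, it suffices to show that any projection $p$ has a subprojection $p'$ with $|\tau(p)-2\tau(p')|\le\varepsilon$ for all $\tau$.

By (F1) and Lemma 2.2, we can choose $q$ and $t_j$ as in (∗) with $\tau(q)\le\varepsilon$ for all $\tau$. Partition $p=\sum p_i$ so that each $p_it_j^*t_jp_i$ is almost scalar. For each $i$, one of these elements is invertible in $p_i\mathcal Ap_i$. So there is a homogeneous partial isometry $v_i$ with $v_i^*v_i=p_i$ and $v_iv_i^*\le q$.

The Murray–von Neumann monoid of $\mathcal A$ has the refinement property [AP]. Put $x_i=[v_iv_i^*]\le[q]$. If $z,x\le[q]$, refining two decompositions of $[q]$ gives $z=c+z_1$ and $x=c+z_2$ with $z_1+z_2\le[q]$. By induction, $\sum x_i=2y+z$ with $z\le[q]$.

Refining again, $y=\sum[e_i]$ for projections $e_i\le v_iv_i^*$ in $\mathcal A$. Take $p'=\sum v_i^*e_iv_i$. ∎

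**Lemma 5.3.** *For a finite $F\subset B$ and $\delta>0$, there are homogeneous $x_1,\dots,x_r\in B$ such that $\Phi(y)=\sum x_j^*yx_j$ satisfies $1-\delta\le\Phi(1)\le1$ and*
$$\|[\Phi(y),b]\|_1\le\delta\|y\|_1\qquad(b\in F),$$
*for every $y$ in any tracial C\*-algebra containing $B$.*

*Proof.* By Haagerup [Ha, Theorem 3.1], $B$ has a virtual diagonal in the weak\* closed convex hull of $\{x^*\otimes x:\|x\|\le1\}$. By convexity, there is an element $\Delta$ of this convex hull whose product is close to $1$, and for which $b\Delta-\Delta b$ is small in projective norm for $b$ in the compact $\alpha$-orbit of $F$.

We may assume that the legs of $\Delta$ are finite sums of homogeneous elements. Averaging over $\alpha\otimes\alpha$ then gives a tensor $\sum x_j^*\otimes x_j$ with homogeneous $x_j$ and the same estimates. Finally use $\|uyv\|_1\le\|u\|\,\|v\|\,\|y\|_1$. ∎

**Lemma 5.4.** *Let $\mathcal U\subset B$ be a finite set of unitaries and let $0<\delta\le10^{-3}$. There is a constant $C$ with the following property. For every separable C\*-algebra $S$ with $B\subset S\subset\mathcal B$, there is a self-adjoint $\zeta\in\mathcal A$ with $\|\zeta\|\le C$ such that, for $x\in S$ and $u\in\mathcal U$:*

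* (a) $\tau(x\zeta)=0$;
* (b) $\|x\zeta\|_2,\ \|\zeta x\|_2\le\sqrt2\,\|x\|_2+2\sqrt\delta\,\|x\|$;
* (c) $\|[\zeta,u]\|_2\le6\sqrt\delta$;
* (d) $\|\zeta\|_2\ge3/4$.

*Proof.* Take $\Phi$ and $r$ from Lemma 5.3 for $(\mathcal U,\delta)$. Note that $\Phi(\mathcal A)\subset\mathcal A$.

Put $p_0=1$. Obtain $p_{l+1}\le p_l$ from Lemma 5.2, applied to $S_l=C^*(S,p_0,\dots,p_l)$. Set
$$h_l=\Phi(p_l),\qquad h_l^+=h_{l+1},\qquad h_l^-=h_l-h_{l+1}.$$
The support of $h_l^\pm$ has trace at most $r2^{-l-1}$. By traciality,
$$\tau(x(h_l^+-h_l^-))=0\quad(x\in S_l),\qquad\tau(xh_l)=2^{-l}\tau(x\Phi(1))\quad(x\in S).\tag{4}$$
Taking $x=h_l$ in the first identity gives
$$2^l\tau(h_l^+h_l^-)=\tfrac12\big(2^l\tau(h_l^2)-2^{l+1}\tau(h_{l+1}^2)\big).$$
These terms telescope, so
$$\sum_l2^l\tau(h_l^+h_l^-)\le\tfrac12.\tag{5}$$

Choose a real polynomial $F$ with $|tF(t)-\sqrt t|\le\sqrt{\delta/r}$ on $[0,1]$. Put
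$$k_l=\operatorname{Re}\big(F(h_l)(h_l^+-h_l^-)\big),\qquad k_l'=(h_l^+)^{1/2}-(h_l^-)^{1/2}.$$
Then $k_l\in S_{l+1}$, and $\tau(xk_l)=0$ for $x\in S_l$ by (4).

The difference $k_l-h_l^+F(h_l^+)+h_l^-F(h_l^-)$ is a fixed linear combination of words in $h_l^\pm$, each containing both letters. Since $\|h_l^+h_l^-\|_2^2\le\tau(h_l^+h_l^-)$, the support bound gives
$$\|k_l-k_l'\|_2\le C_F\,\tau(h_l^+h_l^-)^{1/2}+(2\delta\,2^{-l})^{1/2},$$
where $C_F$ depends only on $F$.

For a family $(y_l)_{0\le l<L}$, write
$$\nu(y_l)=\Big(\frac1L\sum_{l<L}2^l\|y_l\|_2^2\Big)^{1/2}.$$
By (5), $\nu(k_l-k_l')\le C_F/\sqrt{2L}+\sqrt{2\delta}$. Fix $L\ge100r$ so large that this is at most $2\sqrt\delta$. Define
$$\zeta=\sum_{l<L}(2^l/L)^{1/2}k_l.$$

Its norm is bounded in terms of $F$ and $L$, and (a) holds. For $x\in S$ the elements $xk_l$ are pairwise orthogonal in $L^2(\tau)$, and so are the elements $[k_l,u]$. Hence $\|x\zeta\|_2=\nu(xk_l)$ and $\|[\zeta,u]\|_2=\nu([k_l,u])$.

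For (b), use $k_l'^2\le2h_l$ and (4) to get $\nu(xk_l')\le\sqrt2\|x\|_2$. The bound for $\zeta x$ follows by taking adjoints.

For (c), the Powers–Størmer inequality gives
$$\|[(h_l^\pm)^{1/2},u]\|_2^2\le\|[h_l^\pm,u]\|_1\le\delta2^{-l-1}.$$
Thus $\|[\zeta,u]\|_2\le\sqrt{2\delta}+4\sqrt\delta\le6\sqrt\delta$.

For (d), Cauchy–Schwarz and the support bound give
$$\tau\big((h_l^+)^{1/2}(h_l^-)^{1/2}\big)\le\big(r2^{-l-1}\tau(h_l^+h_l^-)\big)^{1/2}.$$
By (4) and (5), $\nu(k_l')^2\ge1-\delta-\sqrt{r/L}\ge0.89$. Hence $\|\zeta\|_2\ge\sqrt{0.89}-2\sqrt\delta\ge3/4$. ∎

**Lemma 5.5.** *Put $c_0=10^{-5}$. For every finite $F\subset B$ and $\varepsilon>0$, there is a self-adjoint contraction $z\in A$ such that*
$$\|[z,b]\|_{2,\sigma}<\varepsilon,\qquad|\sigma(bz)|<\varepsilon,\qquad\sigma(z^2)\ge c_0\qquad(b\in F,\ \sigma\in T).$$

*Proof.* We may assume that $F=\mathcal U$ consists of unitaries. Fix $\delta<\min(\varepsilon^2,10^{-3})$, and take $C$ from Lemma 5.4. Choose $m\in\mathbb N$ and $t>0$ with $mt^2=10^{-4}$ and $tC\le\frac12$. Define
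$$Z_0=0,\qquad w_i=1-Z_i^2,\qquad Z_{i+1}=Z_i+t\,w_i\zeta_iw_i\qquad(i<m),$$
where $\zeta_i$ is given by Lemma 5.4 for $S=C^*(B,Z_i)$.

Since $\pm t\,w_i\zeta_iw_i\le\frac12w_i^2\le1-|Z_i|$, every $Z_i$ is a self-adjoint contraction. By (a), $\tau(bZ_i)=0$ for $b\in B$, and
$$\|Z_{i+1}\|_2^2=\|Z_i\|_2^2+t^2\|w_i\zeta_iw_i\|_2^2.$$
By (b), $\|\zeta_i\|_2\le2$, so $\|Z_i\|_2\le1/50$. Using (b) again,
$$\|\zeta_i-w_i\zeta_iw_i\|_2\le\|Z_i^2\zeta_i\|_2+\|\zeta_iZ_i^2\|_2\le2(\sqrt2/50+2\sqrt\delta)\le\tfrac14.$$
Now (d) gives $\tau(Z_m^2)\ge10^{-4}/4>c_0$.

Fix $u\in\mathcal U$ and put $\beta_i=\|[Z_i,u]\|_2$. By (a),
$$\beta_{i+1}^2=\beta_i^2+t^2\|[w_i\zeta_iw_i,u]\|_2^2.$$
We have $\|[w_i,u]\|\le2$ and $\|[w_i,u]\|_2\le2\beta_i$. The Leibniz rule, (b) and (c) give
$$\|[w_i\zeta_iw_i,u]\|_2\le6\beta_i+14\sqrt\delta.$$
Since the $\beta_i$ increase, $\beta_m\le(6\beta_m+14\sqrt\delta)/100$. Hence $\beta_m\le\sqrt\delta$.

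All these estimates are uniform in $\tau\in T_\omega$. So a suitable term of a representing sequence for $Z_m$ is the required $z$. ∎

*Proof of Theorem 5.1.* If $f\in\mathcal A\cap B'$ is positive, then
$$\text{the functional } b\mapsto\tau(fb)\text{ on $B$ is $\tau(f)$ times an element of }T.\tag{6}$$

Let $\mathcal Y$ be the set of self-adjoint contractions $y\in\mathcal A\cap B'$ with $\tau(by)=0$ for all $b\in B$ and all $\tau$. Put $s(y)=\inf_\tau\tau(y^2)$.

Given $y\in\mathcal Y$, take $z$ from Lemma 5.5 with $1\in F$. Since $y$ commutes with $z$, the element $y'=y+\frac12(1-y^2)z$ is a self-adjoint contraction. It almost commutes with $F$ in $2$-norm. By (6), $|\tau(by')|\le\varepsilon$ for $b\in F$, and
$$\tau(y'^2)\ge\tau(y^2)-\varepsilon+\tfrac{c_0}4\big(1-\tau(y^2)\big)^2.$$
The $\varepsilon$-test gives $y''\in\mathcal Y$ with $s(y'')\ge s(y)+\frac{c_0}4(1-s(y))^2$.

Starting from $y=0$, we find that $\sup_{\mathcal Y}s=1$. A further $\varepsilon$-test gives $y\in\mathcal Y$ with $y^2=1$. The projections $(1\pm y)/2$ settle the case $m=1$.

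Suppose that $(r_i)$ works for $m$. Let $e\in A$ run through the terms of a positive contractive representing sequence for $(1+y)/2$. By (6), the elements $r_ie$ and $r_i(1-e)$ satisfy the conditions for $m+1$ approximately. Apply the $\varepsilon$-test. ∎

## 6. Matrix units at one trace

Fix $n\ge2$ and a finite set $F\subset B$ of homogeneous contractions. The *defects* of a family of contractions $(f_{ij})_{i,j\le n}$ are the elements
$$f_{ij}f_{kl}-\delta_{jk}f_{il},\qquad f_{ij}^*-f_{ji},\qquad1-\sum_if_{ii},\qquad[f_{ij},b]\quad(b\in F).$$
We say that $c\ge0$ *dominates* $x$ if $\pm\operatorname{Re}x\le c$ and $\pm\operatorname{Im}x\le c$. For $\eta>0$, each of $\eta+x^*x/\eta$ and $\eta+xx^*/\eta$ dominates $x$.

**Proposition 6.1.** *For $\tau\in T$ and $\varepsilon>0$, there is a family of contractions $(f_{ij})$ in $B$ whose defects are all dominated by an element $c\in A_+$ with $\tau(c)<\varepsilon$.*

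It is essential that $c$ lies in $A$, because Theorem 4.2 applies only there.

Let $\mathcal M=\pi_\tau(B)''$. The action extends to $\mathcal M$, with spectral subspaces $\mathcal M_g$. By Kaplansky's theorem and averaging, the unit ball of $B_g$ is $2$-norm dense in that of $\mathcal M_g$. Polar parts of homogeneous elements are homogeneous.

Let $\mathcal M_c$ be the norm-closed span of the $\mathcal M_g$. A *block* is a nonzero $*$-homomorphism $\pi:M_n\to\mathcal M$ such that every $\pi(e_{ij})$ is homogeneous. Then $\pi(1)\in\mathcal M_0$.

**Lemma 6.2.** *Let $S\subset\mathcal M_c$ be finite and let $\eta>0$. There are blocks $\pi_\iota$, whose units $q_\iota$ sum to $1$, such that each $q_\iota sq_\iota$ with $s\in S$ is within $\eta$ in norm of an element commuting with $\pi_\iota(M_n)$.*

*Proof.* We first show that, for every nonzero projection $p\in\mathcal M_0$, the corner $p\mathcal Mp$ contains a nonzero homogeneous partial isometry of square zero.

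Suppose not. Then $(p-e)xe=0$ for all projections $e\in p\mathcal M_0p$ and all homogeneous $x$. So $p\mathcal M_0p$ is central in $p\mathcal Mp$. Choose $0\ne b\in A_+$ with $d_\tau(b)<\tau(p)$, and take $t_j\in bB$ from (F6). Partition $p=\sum p_j$ in $p\mathcal M_0p$, with $p_j$ under the support of $pt_j^*t_jp$. The polar parts of the $t_jp_j$ have sources $p_j$ and ranges under the support of $b$. The $p_j$ have orthogonal central supports, so these ranges are orthogonal. This gives $\tau(p)\le d_\tau(b)$, a contradiction.

By maximality, it now suffices to find one suitable block under a given nonzero projection $p_0\in\mathcal M_0$. Inductively choose nonzero homogeneous partial isometries $w_i\in p_{i-1}\mathcal Mp_{i-1}$ with $w_i^2=0$, and put $p_i=w_i^*w_i$. Their ranges lie under the orthogonal projections $p_{i-1}-p_i$.

Choose a pure state of $\mathcal M_0$ that equals $1$ on every $p_i$. Lemma 2.1, applied in $\mathcal M_c$, gives a nonzero projection $a$. Put
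$$v_i=w_ia(aw_i^*w_ia)^{-1/2},\qquad\pi(e_{ij})=v_iv_j^*.$$
Then $\pi(1)s\pi(1)$ is as close as we wish to $\sum_iv_i(v_1^*sv_1)v_i^*$, which commutes with $\pi(M_n)$. ∎

**Lemma 6.3.** *Let $f\in\mathcal M_0$ be a nonzero projection, let $\mathcal U\subset f\mathcal Mf$ be finite, and let $\varepsilon>0$. There is a block $\pi$ with $\pi(1)\le f$ and*
$$\|[\pi(y),u]\|_2^2\le\varepsilon\,\tau(\pi(1))\qquad(u\in\mathcal U,\ \|y\|\le1).$$

*Proof.* We may assume that $\mathcal U$ consists of unitaries of $f\mathcal Mf$. It suffices to treat $y$ in a finite set $\mathcal P$ of projections spanning $M_n$.

Fix $0<\delta<\tau(f)/4$. For each $u\in\mathcal U$ choose $u_0\in B$ with $\|u-u_0\|_2<\delta$. Take $\Phi$ and $x_1,\dots,x_r$ from Lemma 5.3 for these elements $u_0$ and $\delta$.

If $y_\iota\ge0$ and $\sum y_\iota\le1$, Cauchy–Schwarz gives
$$\sum_\iota\|(u-u_0)\Phi(y_\iota)\|_1\le\sum_\iota\|(u-u_0)\Phi(y_\iota)^{1/2}\|_2\,\|\Phi(y_\iota)^{1/2}\|_2\le\delta.$$
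The same bound holds with the factors reversed. Hence
$$\sum_\iota\|[f\Phi(y_\iota)f,u]\|_1\le3\delta.\tag{7}$$

Put $\eta=\delta/(8r)$. Apply Lemma 6.2 to $\{x_jfx_k^*\}$. For one of the resulting blocks $\pi$, with unit $q$, let $X$ be the column $(qx_jf)_j$. Let $\pi$ act diagonally on columns, and put
$$H=XX^*,\qquad H'=\frac1n\sum_{i,k}\pi(e_{ik})H\pi(e_{ki}).$$
Then $H'$ commutes with $\pi(M_n)$. With a small enough tolerance in Lemma 6.2, we have $\|H-H'\|\le\eta^2$ for every block.

Let $P=1_{(\eta,\infty)}(H')$. Then $PHP$ is invertible in its corner, and $V=(PHP)^{-1/2}PX$ satisfies $VV^*=P$ and $V^*V\le f$. Define
$$\phi(y)=V^*H'\pi(y)V,\qquad\pi_t(y)=V^*1_{(t,\infty)}(H')\pi(y)V\quad(t>0).$$
Each $\pi_t$ is a $*$-homomorphism, and $\pi_t(e)=1_{(t,\infty)}(\phi(e))$ for projections $e$.

For $z\in\widehat G$ we have $\alpha_z(X)=D_zX$, where $D_z$ is a scalar diagonal unitary. So $\alpha_z$ acts on $H$, $H'$ and $P$ by conjugation by $D_z$, and $\alpha_z(V)=D_zV$. It follows that each nonzero $\pi_t$ is a block.

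We have $\|(1-P)X\|^2\le\eta+\eta^2$ and $\|(PHP)^{1/2}-(PH')^{1/2}\|\le\eta$. Thus, for a projection $e$, the element $f\Phi(\pi(e))f=X^*\pi(e)X$ is within $4\eta$ in norm of $\phi(e)$. Both lie under the right support of $X$, which has trace at most $r\tau(q)$. Their distance in $1$-norm is therefore at most $\delta\tau(q)/2$.

Sum over the blocks and use (7). For $e\in\mathcal P$ we obtain
$$\sum_\iota\|[\phi_\iota(e),u]\|_1\le4\delta,\qquad\sum_\iota\|\phi_\iota(e)\|_1\le2.$$
We also obtain
$$\sum_\iota\int_0^\infty\tau(\pi_{\iota,t}(1))\,dt=\sum_\iota\tau(\phi_\iota(1))\ge\tau(f)/2.$$

Connes' integral inequality [Co, §1.2] and the Powers–Størmer inequality give, for positive $h\in f\mathcal Mf$,
$$\int_0^\infty\|[1_{(t,\infty)}(h),u]\|_2^2\,dt\le2\|h\|_1^{1/2}\|[h,u]\|_1^{1/2}.$$
Consequently
$$\sum_\iota\int_0^\infty\sum_{e,u}\|[\pi_{\iota,t}(e),u]\|_2^2\,dt\le2|\mathcal P||\mathcal U|\sqrt{8\delta}.$$
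If $\delta$ is small enough, some nonzero $\pi_{\iota,t}$ is the required block. ∎

*Proof of Proposition 6.1.* We first work in $\mathcal M$. Fix $\delta>0$. Apply Lemma 6.3 transfinitely to obtain blocks $\pi_\iota$, with units $P_\iota$ summing to $1$, such that
$$\|[\pi_\iota(y),f_\iota bf_\iota]\|_2^2\le\delta\tau(P_\iota)\qquad(b\in F,\ \|y\|\le1),$$
where $f_\iota=1-\sum_{\iota'<\iota}P_{\iota'}$. Then
$$\Big\|b-\sum_\iota P_\iota bP_\iota\Big\|_2^2=\sum_\iota\|[P_\iota,f_\iota bf_\iota]\|_2^2\le\delta.$$

Choose a finite set $I$ of indices with $\sum_I\tau(P_\iota)\ge1-\delta$, and put $\pi=\sum_I\pi_\iota$. For $b\in F$, the element $b^\circ=b-\sum_IP_\iota bP_\iota$ is homogeneous and satisfies $\|b^\circ\|_2^2\le2\delta$. We have
$$[\pi(e_{ij}),b]=x+\pi(e_{ij})b^\circ-b^\circ\pi(e_{ij}),\qquad x=\sum_I[\pi_\iota(e_{ij}),P_\iota bP_\iota].$$
The summands of $x$ are homogeneous and lie in orthogonal corners. Hence $x^*x\in\mathcal M_0$ and $\tau(x^*x)\le\delta$. The commutator is therefore dominated by
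$$3\sqrt\delta+\delta^{-1/2}\big(x^*x+b^{\circ*}b^\circ+b^\circ b^{\circ*}\big)\in\mathcal M_0,$$
which has trace at most $8\sqrt\delta$.

Add these elements over $i,j,b$, and add $1-\pi(1)$. For small $\delta$, the result $c_1\in\mathcal M_0$ dominates all defects of $(\pi(e_{ij}))$ and has trace less than $\varepsilon/2$.

To return to $B$, let $\mathcal D\subset\ell^\infty(B)$ be the closed span of the bounded sequences that lie in a single $B_g$ and converge in $\|\cdot\|_{2,\tau}$. This is a C\*-algebra containing the constants, and $\alpha$ acts continuously on it. Taking limits gives an equivariant $*$-homomorphism $\mathcal D\to\mathcal M_c$, which is surjective in each degree.

Lift the $\pi(e_{ij})$ to contractions, and lift $c_1$ to a positive element $\tilde c_1$ of degree zero. The defects of the lifts are dominated by $\tilde c_1+k$ for some positive $k$ in the kernel.

Approximate $k^{1/2}$ by a sum of $m$ homogeneous elements $y_g$ of the kernel. This gives $k\le m\sum y_g^*y_g+\varepsilon/4$. A sufficiently late coordinate of the lifts, and of $\tilde c_1+m\sum y_g^*y_g+\varepsilon/4$, gives the required $(f_{ij})$ and $c$. ∎

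## 7. Proofs of the main results

### 7.1. Gluing

Fix $n$, $F$ and $\varepsilon$ as in Section 6. Let $\mathcal C\subset A_+$ be the set of elements that dominate all the defects of some family of contractions in $B$. By Proposition 6.1, each $\tau\in T$ is less than $\varepsilon$ on some element of $\mathcal C$.

It follows that some convex combination of elements of $\mathcal C$ is less than $\varepsilon$ on all of $T$. Otherwise, Hahn–Banach separation in $\operatorname{Aff}(T)$ would give $\tau\in T$ with $\tau\ge\varepsilon$ on $\mathcal C$. Using dyadic weights and repetitions, we obtain $c^1,\dots,c^{2^m}\in\mathcal C$, with associated families $(f_{ij}^k)$, such that
$$\max_{\tau\in T}\,2^{-m}\sum_k\tau(c^k)<\varepsilon.$$

Take the projections $r_k$ of Theorem 5.1. The contractions $\sum_kr_kf_{ij}^k\in\mathcal B$ have defects dominated by $c=\sum_kr_kc^k\in\mathcal A_+$. Moreover $\sup_{\tau\in T_\omega}\tau(c)<\varepsilon$.

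Apply this with $\varepsilon=1/l$ and with increasing finite sets $F_l$ whose union has dense span. Lift to $\ell^\infty(B)$ and choose a suitable coordinate. For each $l$ we obtain contractions $f_{ij,l}\in B$ whose defects are dominated by $c_l+k_l$, where
$$c_l\in A_+,\qquad\max_{\tau\in T}\tau(c_l)<1/l,\qquad k_l\in B_+,\qquad(k_l-1/l)_+\precsim b_l.$$

Let $(x_l)$ be the sequence of real or imaginary parts of one fixed defect. For $\eta>0$ and large $l$, (F1) gives
$$(\pm x_l-2\eta)_+\precsim(c_l-\eta)_+\oplus(k_l-\eta)_+.$$
By Theorem 4.2 and (F1), the right side is eventually Cuntz below any given nonzero positive element. Hence $(x_l)\in J$. The sequences $(f_{ij,l})_l$ therefore define a unital $*$-homomorphism
$$M_n\longrightarrow\mathcal B\cap B'.$$

By projectivity of the cone over $M_n$, this lifts to a c.p.c. order zero map $\psi:M_n\to\ell^\infty(B)$. Let $(u_\lambda)$ be a quasicentral approximate unit of $J$. The maps $(1-u_\lambda)\psi(\cdot)(1-u_\lambda)$ are unital modulo $J$. They are asymptotically order zero, and they asymptotically commute with $B$ in norm.

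By projectivity again, they are asymptotically close to c.p.c. order zero maps $\psi_\lambda$. For large $\lambda$ we have $(\frac34-\psi_\lambda(1))_+\in J$. Given $0\ne b\in B_+$, some coordinate $\psi':M_n\to B$ of $\psi_\lambda$ then satisfies $(\frac12-\psi'(1))_+\precsim b$.

Apply order zero functional calculus with $g(t)=\min(1,2t)$. We obtain arbitrarily central c.p.c. order zero maps $g(\psi'):M_n\to B$ with
$$1-g(\psi')(1)\precsim b.$$
This is the definition of tracial $\mathcal Z$-absorption. For simple separable unital nuclear algebras it implies $\mathcal Z$-stability [HO, Theorem 4.1].

### 7.2. Proof of Theorem A

Nuclear dimension and $\mathcal Z$-stability are invariant under stable isomorphism. Cutting by a nonzero projection of $B^\alpha$, we may assume that $B$ is unital. We may also assume that $B$ is infinite-dimensional.

If $B^\alpha$ is infinite-dimensional, then $B$ is $\mathcal Z$-stable, by Section 4 when $T=\emptyset$ and by Section 7.1 otherwise.

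If $B^\alpha$ is finite-dimensional, cut by a minimal projection so that $B^\alpha=\mathbb C$. The nonzero spectral subspaces are then spanned by unitaries, and their degrees form a subgroup of $G$. So $B$ is generated by finitely many unitaries that commute up to scalars. It is thus a quotient of the C\*-algebra of a finitely generated nilpotent group. It has finite nuclear dimension by [EM], and is $\mathcal Z$-stable by [Wi].

In both cases $\dim_{\rm nuc}B\le1$ by [CETWW]. ∎

### 7.3. Proofs of the corollaries

**Lemma 7.1.** *Let a compact abelian Lie group $\mathbb G$ act on a separable unital C\*-algebra $C$ with $\dim_{\rm nuc}C^\alpha<\infty$. Then every simple quotient $Q$ of $C$ satisfies the hypotheses of Theorem A for some action.*

*Proof.* Let $\pi:C\to Q$ be the quotient map, and let $\mathbb H$ be the stabilizer of $\ker\pi$. This is a closed subgroup of $\mathbb G$, and it acts on $Q$. The formula $c\mapsto(z\mapsto\pi(\alpha_z(c)))$ maps $C$ into
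$$\{f\in C(\mathbb G,Q):f(hz)=\alpha_h(f(z))\text{ for }h\in\mathbb H\}.$$
This is the section algebra of a continuous field over $\mathbb G/\mathbb H$ with fibres $Q$.

Distinct cosets give distinct maximal ideals of $C$. So $C$ maps onto the direct sum of any two distinct fibres. By the Stone–Weierstrass theorem for continuous fields [Di, 11.5.3], $C$ maps onto the section algebra.

In particular, the constant section with value $q\in Q^{\mathbb H}$ is the image of some $c\in C$. Averaging $c$ over $\mathbb G$ shows that $q\in\pi(C^\alpha)$. Thus $Q^{\mathbb H}=\pi(C^\alpha)$ has finite nuclear dimension. ∎

*Proof of Corollary B.* Use the Fock representation and the notation of [Kak]. The fixed point algebra of the gauge action is the closure of the increasing union of the algebras
$$C_m=\sum_{n\le m}\psi_n(\mathcal KX_n),\qquad m\in\mathbb Z_+^N.$$
Finite rank means that $\mathcal KX_n=\mathcal LX_n$. The projections $P_n=\psi_n(1)$ are central in the fixed point algebra.

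For $n\le m$, put
$$R_n=P_n\prod_{i:\,n_i<m_i}(1-P_{n+e_i}).$$
This is the projection onto $\bigoplus\{X_l:l\wedge m=n\}$. These are central projections of $C_m$ with sum $1$, and $R_nC_m=R_n\psi_n(\mathcal KX_n)$. Each $\mathcal KX_n$ is a corner of a matrix algebra over the coefficient algebra. By (F2), the fixed point algebra has finite nuclear dimension. Lemma 7.1 and Theorem A give (1).

Part (2) holds for all simple unital nuclear $\mathcal Z$-stable algebras [Rø].

For (3), a tracial state on $Q$ gives a tracial state $\tau$ on $\mathcal{NT}(X)$. For a unit decomposition $(x_\mu)$,
$$\sum_{\ell(\mu)=n}\tau(\langle x_\mu,x_\mu\rangle)=\tau(P_n)\le1.$$
Only polynomially many $n$ have a given length, so the tracial entropy satisfies $h_X^\tau\le0$. By [Kak, Theorem D], $h_X=\max\{0,\inf_\sigma h_X^\sigma\}=0$. ∎

*Proof of Corollary C.* Apply Lemma 7.1 to the dual action. ∎

*Proof of Corollary D.* The fixed point algebra of the gauge action is AF and contains the vertex projections, and $C^*(\Lambda,c)$ satisfies the UCT [SWW]. Apply Theorem A, [Rø] and [CGSTW]. The elementary case is immediate. ∎
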